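\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cZ{\mathcal Z}
\def\Dom{\mathcal D}
\def\Sing{\mathcal E}
\def\e{\mathsf e}
\def\eps{\varepsilon}
\def\st{;\;}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Resolvent growth for arbitrary realizations]{Resolvent growth for arbitrary realizations
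of elliptic boundary problems on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the resolvent growth and the eigenvalues of all realizations of a boundary value problem on a
conic manifold in a sector of ellipticity, with no assumption on the model cone. Either the resolvent
has an exact order $|\lambda|^{\beta-1}\log^k|\lambda|$ and the eigenvalues obey a logarithmic counting
law, or the resolvent grows faster than every power. In the second case we prove bounds whose exponent
is optimal for every aperture of the sector.
\end{abstract}

\subjclass[2020]{Primary: 35J40; Secondary: 58J50, 35P20, 47A10}
\keywords{Resolvents, boundary value problems, conical singularities, nonselfadjoint operators}

\maketitle

\section{Introduction}\label{sec-Intro}

This article is concerned with the resolvent of a realization $A_{\Dom}$ of a boundary value problem of
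order $m$ on a manifold with conical singularities. Krainer \cite[Theorem 8.1]{Kr} proved that a closed
sector $\Lambda$ is a sector of minimal growth, i.e.\ $\|(A_{\Dom}-\lambda)^{-1}\|=O(|\lambda|^{-1})$ for
large $\lambda\in\Lambda$, under two hypotheses. The first, $c$-ellipticity with parameter, is a pointwise
condition on symbols. The second is that $\Lambda$ be a sector of minimal growth for the model operator on
the infinite cone. This is itself a resolvent estimate; it depends on the domain $\Dom$, and it fails in
simple examples. We remove the second hypothesis and determine what takes the place of minimal growth.

Krainer's theorem extends work of Gil, Krainer, and Mendoza on the boundaryless case \cite{GKM1,GKM2}.
For that case, \cite{GKM3} contains a converse when the coefficients do not depend on the radial variable
near the tip, and \cite{GKM4} contains the expansion of the resolvent trace under the same two hypotheses.
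Roidos, Schrohe, and Seiler \cite{RSS} obtained a bounded $H_\infty$-calculus in $L^p$-spaces for boundary
problems, again with a condition on the model operator. Some of what can happen without such a condition is
known from ordinary differential operators. Irregular and degenerate boundary conditions lead to
larger resolvents and to a great variety of spectra (see \cite{Locker,Makin}), and supercritical
inverse square potentials lead to logarithmic counting laws (see \cite{Case,KirschSimon}).

Section \ref{sec-Real} recalls the description of the domains. In Section \ref{sec-Model} we construct
an invertible reference problem on the model cone that is holomorphic in $\log\lambda$, and in Section
\ref{sec-Reduction} we use it to reduce the resolvent to a matrix with a complete asymptotic expansion.
Sections \ref{sec-Resolvents} and \ref{sec-Optimal} contain the main results, Theorems \ref{Main},
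\ref{Comparison}, and \ref{Optimal}, which may be summarized as follows.

\medskip
\noindent
{\bfseries Theorem:} {\itshape Let the boundary problem be $c$-elliptic with parameter in an open sector
$\Gamma$ of aperture $\alpha$, and let $A_{\Dom}$ be any realization. Exactly one of the following holds,
simultaneously for all closed subsectors $\Lambda$ of $\Gamma$.
\begin{enumerate}[I)]
\item There are $\beta\geq0$, $k\in\Z$, and a finite measure $\nu$ on the set of directions in $\Gamma$
such that
$$
\|(A_{\Dom}-\lambda)^{-1}\|\asymp|\lambda|^{\beta-1}\log^k|\lambda|
$$
for large $\lambda\in\Lambda$ outside discs of arbitrarily small relative radius, boundedly many in each
dyadic annulus. If the edges of $\Lambda$ carry no mass, the number of eigenvalues in $\Lambda$ of modulus
at most $r$ is $\nu(\Lambda)\log r+o(\log r)$.
\item The resolvent grows faster than every power of $|\lambda|$ along every sequence tending to
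infinity in $\Lambda$. Unless the spectrum is $\C$, for every $p>\pi/\alpha$ the nonzero eigenvalues in
$\Lambda$ satisfy $\sum|\lambda_j|^{-p}<\infty$, and $\log\|(A_{\Dom}-\lambda)^{-1}\|=O(|\lambda|^p)$ on
almost every ray.
\end{enumerate}
For no $\alpha\in(0,2\pi]$ can $\pi/\alpha$ be replaced by a smaller number.

If the resolvent of $A_{\Dom}$ or that of its model operator is $O(|\lambda|^{b-1})$ in $\Lambda$ with
$b<1/m$, then the two resolvents have comparable norms there. This is false for $b=1/m$.}

\medskip

The case $b=0$ of the last assertion is the resolvent estimate of \cite{Kr} together with its converse.
The alternative I) or II), and the data $\beta,k,\nu$, depend only on the domain and on the Taylor series
of the coefficients at the singularities. We do not decide the endpoint $p=\pi/\alpha$. Also, the dimension
of our examples grows with $p$, so we do not claim optimality in a fixed dimension.

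The reduction to a matrix by means of a bordered problem is the method of \cite{GKM2,Kr}; see \cite{SjZw}
for its general form. The complexified dilation flow on the space of domains was analyzed in
\cite{GKM1,GKM4}. What we add to these is a bordering that needs no injectivity of the model operator and
is both holomorphic and dilation covariant. Covariance makes it invertible in the whole sector once it is
invertible at one point. Holomorphy forces its asymptotic expansion to consist of exponential polynomials
in $\log\lambda$, and this is why $\beta$ and $k$ do not depend on the direction.

\medskip

Throughout, we write $\lambda=e^{mt}$ with $t=s+i\tau$, and
$$
\Gamma=\{e^{mt}\st t\in S\},\qquad S=\{t\st \tau\in I\},
$$
where $I$ is an open interval of length $\alpha/m$, $0<\alpha\leq2\pi$. Closed subsectors
$\Lambda\subset\Gamma\cup\{0\}$ correspond to compact intervals $J\subset I$. We put
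$S_J=\{t\st\tau\in J,\ s\geq s_J\}$, where $s_J$ is large and is increased whenever necessary. Estimates
are uniform in $S_J$, with constants depending on $J$. The inverse of a map that is not bijective is
assigned the norm $\infty$.

\section{Realizations and singular functions}\label{sec-Real}

The setting is that of \cite{Kr}. Let $M$ be the compact manifold obtained by blowing up the conical
points. Its singular boundary $Y=\{x=0\}$ may be disconnected, and $\partial Y$ may be empty. Restriction to
the regular part of the boundary of $M$ is denoted by $\gamma$. Fix a collar $[0,1)\times Y$ on which the
bundles, with their metrics and connections, are pulled back from $Y$, and a cut-off function $\omega(x)$
supported in the collar with $\omega=1$ near $Y$. Let $g_b$ be a metric on $M\setminus Y$ that equals
$(dx/x)^2+g_Y$ on the collar, and use the same product metric on the model cone
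$Y^\wedge=(0,\infty)\times Y$. The spaces $L^2_b$ and $H^k_b$ are those defined by $g_b$.

Let $A\in x^{-m}\Diff^m_b(M;E)$ and $T=(\gamma B_j)_j$, where $B_j\in x^{-m_j}\Diff_b^{m_j}(M;E,E_j)$ and
$m_j<m$. Our only assumption is that $(A,T)$ is $c$-elliptic with parameter in every closed subsector of
$\Gamma$. This means that $x^mA-\lambda$ and the $x^{m_j}B_j$ satisfy the usual interior and boundary
conditions of parameter-ellipticity on the $b$-cotangent bundle, up to $x=0$. The condition is open, so
every closed sector in which it holds is a subsector of such a $\Gamma$.

After conjugation by a power of $x$, every weighted $L^2_b$-space becomes $H=L^2_b(M;E)$. A realization
$A_{\Dom}$ is the restriction of $A$ to a space $\Dom$ between
$$
\Dom_{\max}=\{u\in H^m_b\st Au\in H,\ Tu=0\}\quad\text{and}\quad
\Dom_{\min}=\Dom_{\max}\cap\bigcap_{\eps>0}x^{m-\eps}H^m_b .
$$
Its spectrum is discrete or all of $\C$ \cite[Section 4]{Kr}. We write $R(\lambda)=(A_{\Dom}-\lambda)^{-1}$.

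Taylor expansion at $x=0$ gives $A\sim\sum_kA^{(k)}$ and $B_j\sim\sum_kB_j^{(k)}$, where $x^{m-k}A^{(k)}$
and $x^{m_j-k}B_j^{(k)}$ are dilation invariant operators on $Y^\wedge$. Put
$\cA^{(k)}=(A^{(k)},(\gamma B_j^{(k)})_j)$. The model problem is $\cA^{(0)}=(A_\wedge,T_\wedge)$.
Let $\Sing_z$ be the space of solutions of $\cA^{(0)}\psi=0$ that are $x^z$ times a polynomial in $\log x$
with coefficients in $C^\infty(Y;E)$. It has finite dimension, and $z$ is an \emph{indicial root} if
$\Sing_z\neq0$. Each vertical strip contains finitely many indicial roots. Let $\Sigma$ be the set of
those with $0<\Re z<m$, and let $\Sing=\bigoplus_{z\in\Sigma}\Sing_z$.

Fix $a\in(0,m)$ such that no indicial root satisfies $a\leq\Re z<m$. By Kondrat'ev's theory \cite{Ko},
\begin{equation}\label{Mellin}
\cA^{(0)}:x^aH^m_b(Y^\wedge)\to x^{a-m}L^2_b(Y^\wedge)\oplus
\bigoplus_jx^{a-m_j}H_b^{m-m_j-1/2}(\partial Y^\wedge)
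\end{equation}
is an isomorphism. The following is proved in \cite[Section 6]{Kr}, where $\e$ is called $\theta^{-1}$;
see also \cite[Section 3]{RSS}.

\begin{proposition}\label{Domains}
For $z\in\Sigma$ and integers $0\leq l<m-\Re z$ there are linear maps $\e_{z,l}$ on $\Sing_z$, with
$\e_{z,0}=1$, such that $\e_{z,l}\psi$ is $x^{z+l}$ times a polynomial in $\log x$ with smooth coefficients,
and
\begin{equation}\label{Recursion}
\sum_{k+l=n}\cA^{(k)}\e_{z,l}\psi=0\quad\text{for }0\leq n<m-\Re z .
\end{equation}
Define $\e$ on $\Sing$ by $\e|_{\Sing_z}=\sum_l\e_{z,l}$. For each $u\in\Dom_{\max}$ there is a unique
$\psi\in\Sing$ with $u-\omega\e\psi\in x^aH^m_b$, and $u\mapsto\psi$ induces an isomorphism
$\Dom_{\max}/\Dom_{\min}\cong\Sing$.
\end{proposition}

Note that $\omega\e\psi\in x^aH^m_b$ only for $\psi=0$, as one sees from the most singular term. Thus the
realizations correspond to the subspaces $W\subset\Sing$ by
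\begin{equation}\label{DomW}
\Dom=\{u\in\tilde\Dom\st Au\in H,\ Tu=0\},\qquad\tilde\Dom=x^aH^m_b\oplus\omega\e W .
\end{equation}
The associated realization of $A_\wedge$ in $L^2_b(Y^\wedge)$ is given by the same formula with
$(A_\wedge,T_\wedge)$ and $\tilde\Dom_\wedge=\cX_\wedge\oplus\omega W$, where $\cX_\wedge$ is the cone
Sobolev space defined below. Its resolvent is denoted by $R_\wedge(\lambda)$.

\section{A reference problem on the model cone}\label{sec-Model}

For $\varrho\geq1$ define
$$
\|u\|_{k,c;\varrho}^2=\sum_{l\leq k}\Bigl\|\Bigl(\frac{\varrho x}{1+\varrho x}\Bigr)^{-c}
(1+\varrho x)^{-l}\nabla^lu\Bigr\|^2_{L^2_b},
$$
where $\nabla$ refers to $g_b$. Let $\cX_\varrho$ be $x^aH^m_b(M;E)$ with the norm $\|\cdot\|_{m,a;\varrho}$.
Let $\cZ_\varrho$ be the space of data $(f,(g_j)_j)$ with norm
$$
\|f\|_{0,a-m;\varrho}+\sum_j\inf\{\|G\|_{m-m_j,a-m_j;\varrho}\st\gamma G=g_j\}.
$$
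Only the norms depend on $\varrho$, and we always take $\varrho=e^s$. The embeddings
$\cX_\varrho\subset H\subset\cZ_\varrho$, the second given by $f\mapsto(f,0)$, have norm at most one. The family
$$
P(t)u=\bigl(e^{-mt}Au-u,\ (e^{-m_jt}\gamma B_ju)_j\bigr)
$$
is holomorphic, and uniformly bounded from $\cX_\varrho$ to $\cZ_\varrho$ for $t\in S_J$.

On $Y^\wedge$ the same formulas with $\varrho=1$ define $\cX_\wedge$, $\cZ_\wedge$, and $P_\wedge(t)$. We put
$\cX_\wedge^n=(1+x)^{-n}\cX_\wedge$ and $\cX^\infty_\wedge=\bigcap_n\cX^n_\wedge$, and likewise for
$\cZ_\wedge$. The dilations $(\kappa_\sigma u)(x,y)=u(e^\sigma x,y)$, $\sigma\in\R$, are unitary on
$L^2_b(Y^\wedge)$, and
\begin{equation}\label{Homogeneity}
P_\wedge(t+\sigma)=\kappa_\sigma P_\wedge(t)\kappa_{-\sigma}.
\end{equation}
On the collar, $\kappa_s$ transforms the norms of $\cX_\wedge,\cZ_\wedge$ into those of
$\cX_\varrho,\cZ_\varrho$. On $\Sing$ the dilations extend to an entire group $\kappa_t$, and
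$\kappa_t|_{\Sing_z}$ is $e^{zt}$ times a polynomial in $t$.

\begin{lemma}\label{Exterior}
For all large $\ell$ and $t\in S_J$ there are operators $\cB_\ell(t):\cZ_\varrho\to\cX_\varrho$, bounded
uniformly in $\ell$ and $t$, such that $P\cB_\ell-1$ and $\cB_\ell P-1$ have norm $O(\ell^{-1/2})$ on elements
supported in $\{\varrho x\geq\ell\}$. The same holds for $P_\wedge(i\tau)$, $\tau\in J$, with $\varrho=1$.
\end{lemma}
\begin{proof}
On $\{\varrho x\geq1\}$ our norms are the Sobolev and trace norms of the metric $(\varrho x)^2g_b$, with a
slowly varying weight. Cover $\{\varrho x\geq\ell\}$ with bounded overlap by interior and boundary charts of
size $\ell^{1/2}$ in this metric. Choose $\varphi_i$ supported in these charts, with derivatives
$O(\ell^{-1/2})$, such that $\sum\varphi_i^2=1$ on $\{\varrho x\geq\ell\}$.

The charts have $g_b$-diameter $O(\ell^{-1/2})$. On each of them the weight is therefore constant up to a
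bounded factor, and $P(t)$ differs by $O(\ell^{-1/2})$ from the problem $P_i$ in Euclidean space or half-space
obtained by freezing the principal coefficients and keeping the term $-u$. Since the symbols are continuous
and elliptic up to $x=0$, the $P_i$ lie in a compact set of parameter-elliptic problems with parameter of
modulus one. By \cite{AV} they are isomorphisms $H^m\to L^2\oplus\bigoplus_jH^{m-m_j-1/2}$ (without the
boundary terms for interior charts), with uniformly bounded inverses. As $[P,\varphi_i]=O(\ell^{-1/2})$, the
operator $\cB_\ell=\sum\varphi_iP_i^{-1}\varphi_i$ has the stated properties.
\end{proof}

\begin{lemma}\label{Fredholm}
For $t\in S$ and $n\geq0$, the operator $P_\wedge(t):\cX^n_\wedge\to\cZ^n_\wedge$ is Fredholm, with index
independent of $n$.
\end{lemma}
\begin{proof}
By \eqref{Homogeneity} we may take $t=i\tau$. Omitting the term $-u$ from $P_\wedge(i\tau)$ gives an
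isomorphism between the spaces in \eqref{Mellin}; let $\cB_0$ be its inverse. Choose functions
$\chi_0,\chi_1$ of $x/\ell$ with $\chi_0^2+\chi_1^2=1$, supported in $\{x\leq2\ell\}$ and $\{x\geq\ell\}$,
respectively. The commutators $[P_\wedge,\chi_i]$ and the map $u\mapsto(\chi_0u,0)$ are compact. Hence
$\chi_0\cB_0\chi_0+\chi_1\cB_\ell\chi_1$ is a two-sided inverse up to compact operators and operators of norm
$O(\ell^{-1/2})$. This proves the case $n=0$. Conjugation by $(1+x)^n$ changes $P_\wedge$ by lower order terms
whose relative size tends to zero at both ends of the cone, hence by a compact operator.
\end{proof}

\begin{proposition}\label{ModelReference}
There are $d',d''\in\N_0$ and entire families $K_\wedge(t):\C^{d''}\to L^2_b(Y^\wedge)$ and
$L_\wedge(t):L^2_b(Y^\wedge)\to\C^{d'}$, given by smooth sections that vanish to infinite order at both ends
of the cone, such that
$$
K_\wedge(t+\sigma)=\kappa_\sigma K_\wedge(t),\qquad L_\wedge(t+\sigma)=L_\wedge(t)\kappa_{-\sigma}
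\qquad(\sigma\in\R),
$$
and such that
$$
\cG_\wedge(t)=\begin{pmatrix}P_\wedge(t)&K_\wedge(t)\\L_\wedge(t)&0\end{pmatrix}:
\cX^n_\wedge\oplus\C^{d''}\to\cZ^n_\wedge\oplus\C^{d'}
$$
is invertible for all $t\in S$ and $n\geq0$.
\end{proposition}
\begin{proof}
Let $\mathscr G$ be the span of the sections $e^{-(\log x-c)^2}\varphi(y)$ with $c\in\R$ and
$\varphi\in C^\infty(Y;E)$. For $g\in\mathscr G$, the dilates $\kappa_tg$ extend to an entire function of $t$,
with values in the sections vanishing to infinite order at both ends. The Fourier transform of a Gaussian has
no zeros, so $\mathscr G$ is dense in $L^2_b$, and hence in the first summand of $\cZ_\wedge$.

Fix $t_0\in S$, and let $d'$ and $d''$ be the dimensions of the kernel and cokernel of $P_\wedge(t_0)$ for $n=0$.
A functional that annihilates $\mathscr G\oplus0$ and the range of $P_\wedge(t_0)$ also annihilates
$0\oplus T_\wedge\cX_\wedge$. By the surjectivity of the model boundary condition \cite[Section 5]{Kr}, the
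space $T_\wedge\cX_\wedge$ contains all smooth compactly supported boundary data, so the functional is zero.
Thus there are $g_1,\dots,g_{d''}\in\mathscr G$ spanning a complement of the range. There are also
$h_1,\dots,h_{d'}\in\mathscr G$ separating the points of the kernel. Put
$$
K_\wedge(t)c=\sum_jc_j\kappa_{t-t_0}g_j,\qquad
L_\wedge(t)u=\bigl((u,\kappa_{\bar t-\bar t_0}h_j)_{L^2_b}\bigr)_j .
$$
For $n=0$, $\cG_\wedge(t)$ is a holomorphic Fredholm family on $S$ that is invertible at $t_0$. The set where
it is not invertible is therefore discrete. By \eqref{Homogeneity} this set is invariant under real
translations, so it is empty. For $n>0$ the operator is injective, and it has index zero by Lemma
\ref{Fredholm}.
\end{proof}

\section{Reduction to a matrix}\label{sec-Reduction}

On $M$ we set $K(t)=\omega K_\wedge(t)$, $L(t)=L_\wedge(t)\omega$, and
$$
\cG(t)=\begin{pmatrix}P(t)&K(t)\\L(t)&0\end{pmatrix}:
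\cX_\varrho\oplus\C^{d''}\to\cZ_\varrho\oplus\C^{d'} .
$$

\begin{definition}
A family $u(t)\in\cX_\varrho$, $t\in S_J$, is \emph{expandable} with leading term $u_0(\tau)$ if there are
polynomials $u_k(s,\tau)$ in $s$ with coefficients in $C(J,\cX^\infty_\wedge)$, $u_0$ being independent of $s$,
such that
$$
\Bigl\|u(t)-\omega\kappa_s\sum_{k<n}e^{-ks}u_k(s,\tau)\Bigr\|_{\cX_\varrho}=O(e^{-(n-1/2)s})
\quad\text{for all }n\geq1 .
$$
The same definition is used for $\cZ_\varrho$ and, without $\omega\kappa_s$, for finite dimensional spaces.
\end{definition}

\begin{proposition}\label{Reference}
For $t\in S_J$ the operator $\cG(t)$ is invertible, and its inverse is holomorphic and uniformly bounded.
The inverse maps expandable families to expandable families, and acts on leading terms as
$\cG_\wedge(i\tau)^{-1}$.
\end{proposition}
\begin{proof}
Take $\chi_0,\chi_1$ as in the proof of Lemma \ref{Fredholm}, now as functions of $\varrho x/\ell$ with
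$\ell=\varrho^{1/2}$. On the finite dimensional summands let $\chi_0$ and $\kappa_s$ act as $1$ and $\chi_1$ as
$0$. Then $[\cG,\chi_i]=O(\varrho^{-1/2})$, the contribution of $K$ and $L$ being $O(\varrho^{-\infty})$. Since
$x\leq2\varrho^{-1/2}$ on $\supp\chi_0$, we also have
$(\cG(t)-\kappa_s\cG_\wedge(i\tau)\kappa_{-s})\chi_0=O(\varrho^{-1/2})$. Consequently,
$$
\chi_0\kappa_s\cG_\wedge(i\tau)^{-1}\kappa_{-s}\chi_0+\chi_1\cB_\ell(t)\chi_1
$$
is a uniformly bounded two-sided inverse of $\cG(t)$ up to $O(\varrho^{-1/4})$. This proves the first assertion.

Let $P^{(k)}(t)=(e^{-mt}A^{(k)},(e^{-m_jt}\gamma B_j^{(k)})_j)$. This maps $\cX^{n+k}_\wedge$ to
$\cZ^n_\wedge$; we regard it as the upper left entry of a matrix with no other entries. By Taylor's formula,
for $u\in\cX^\infty_\wedge\oplus\C^{d''}$,
$$
\cG(t)\omega\kappa_su=\omega\kappa_s\Bigl(\cG_\wedge(i\tau)+\sum_{0<k<n}e^{-ks}P^{(k)}(i\tau)\Bigr)u+O(e^{-ns}).
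$$
Here the terms produced by $\omega$ are $O(\varrho^{-\infty})$, because $u$ decays rapidly. Given expandable data
with coefficients $f_k$, use Proposition \ref{ModelReference} to solve successively
\begin{equation}\label{Transport}
\cG_\wedge(i\tau)u_k=f_k-\sum_{l=1}^kP^{(l)}(i\tau)u_{k-l},
\end{equation}
with $s$ as a parameter. Then $\omega\kappa_s\sum_{k<n}e^{-ks}u_k$ solves the equation up to
$O(e^{-(n-1/2)s})$, and the uniform bound for $\cG(t)^{-1}$ completes the proof.
\end{proof}

To include the singular functions without losing holomorphy, we cut them off with the entire function
$\chi(w)=\pi^{-1/2}\int_w^\infty e^{-v^2}dv$. For $\psi\in\Sing$ let
$$
\Phi(t)\psi=\omega\,\chi(t+\log x)\,\e\kappa_t\psi,\qquad
\Phi_\wedge(t)\psi=\chi(t+\log x)\,\kappa_t\psi .
$$
Then $\Phi(t)\psi-\omega\e\kappa_t\psi$ is an entire function of $t$ with values in $x^aH^m_b$.

\begin{lemma}\label{Lift}
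As $s\to\infty$, $\kappa_{-s}\Phi(t)\psi\to\Phi_\wedge(i\tau)\psi$ in $L^2_b(Y^\wedge)$. The family
$P(t)\Phi(t)\psi$ lies in $\cZ_\varrho$ and is expandable with leading term
$P_\wedge(i\tau)\Phi_\wedge(i\tau)\psi$.
\end{lemma}
\begin{proof}
Let $\psi\in\Sing_z$. Then $\kappa_{-s}\e_{z,l}\kappa_t\psi=e^{-ls}\psi_l$, where $\psi_l$ is $x^{z+l}$ times a
polynomial in $(s,\log x)$ with coefficients smooth in $(\tau,y)$, and $\psi_0=\kappa_{i\tau}\psi$. We put
$\psi_l=0$ for $l\geq m-\Re z$. The first assertion follows because $\Re z>0$. With
$\chi=\chi(i\tau+\log x)$, the coefficient of $e^{-ns}$ in $\kappa_{-s}P(t)\Phi(t)\psi$ is
$$
\sum_{k+l=n}P^{(k)}(i\tau)(\chi\psi_l)-(\chi\psi_n,0).
$$
All terms decay rapidly at infinity, and $\chi\psi_n\in L^2_b$. If $\Re z+n<m$, the sum vanishes to infinite
order at $x=0$ by \eqref{Recursion}. Otherwise $\Re z+n>a$, and each summand belongs to $\cZ_\wedge$. Thus the
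coefficient lies in $\cZ^\infty_\wedge$. For the same reason, the Taylor remainders of order $n\geq m$
contribute $e^{-ns}$ times at most a power of $s$.
\end{proof}

Let $\cV=\Sing\oplus\C^{d'}$, with a fixed inner product. For $\xi=(\psi,c)\in\cV$ and $f\in\cZ_\varrho$ define
$U(t)\xi$, $F(t)\xi$, $Q(t)f$, and $Q_-(t)f$ by
\begin{equation}\label{Blocks}
\binom{U\xi-\Phi\psi}{-F\xi}=\cG^{-1}\binom{-P\Phi\psi}{c},\qquad
\binom{Qf}{Q_-f}=\cG^{-1}\binom f0 .
\end{equation}
The matrix $F(t):\cV\to\C^{d''}$ is holomorphic and does not depend on the domain. The domain enters through
$$
\iota(t)=\kappa_{-t}\oplus1:W\oplus\C^{d'}\to\cV,\qquad\cV_t=\operatorname{ran}\iota(t),\qquad
F_W(t)=F(t)|_{\cV_t}.
$$

\begin{theorem}\label{Reduction}
Let $t\in S_J$ and $\lambda=e^{mt}$.
\begin{enumerate}[i)]
\item $A_{\Dom}-\lambda$ is bijective if and only if $F_W(t):\cV_t\to\C^{d''}$ is, and
$$
|\lambda|\,\|R(\lambda)\|\asymp1+\|F_W(t)^{-1}\| .
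$$
\item There are a constant matrix $F_0$ and matrix polynomials $F_k$, determined by the Taylor series of
$(A,T)$ at $Y$, such that
$$
F(t)\sim F_0+\sum_{k\geq1}e^{-kt}F_k(t)\quad\text{as }s\to\infty .
$$
\item Assertion i) holds for $R_\wedge(\lambda)$ with $F_0$ in place of $F(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every $u\in\tilde\Dom$ is uniquely of the form $\Phi(t)\psi+v$ with $\psi\in\kappa_{-t}W$ and $v\in\cX_\varrho$.
Put $\xi(u)=(\psi,Lv)\in\cV_t$. Then $\cG(v,0)=(Pu-P\Phi\psi,Lv)$, so \eqref{Blocks} gives
\begin{equation}\label{Identities1}
u=QPu+U\xi(u),\qquad F\xi(u)=Q_-Pu .
\end{equation}
It also follows from \eqref{Blocks} that $U\cV_t\subset\tilde\Dom$ and
\begin{equation}\label{Identities2}
\xi(U\xi)=\xi,\quad PU=KF,\quad PQ+KQ_-=1,\quad QK=0,\quad Q_-K=1 .
\end{equation}
Let $f\in H$. By \eqref{DomW}, the solutions $u\in\Dom$ of $(A-\lambda)u=\lambda f$ are the solutions
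$u\in\tilde\Dom$ of $Pu=(f,0)$. By the identities above, these are the sections $Qf+U\xi$ with $\xi\in\cV_t$ and
$F\xi=Q_-f$. As $K$ takes values in $H$, the map $Q_-:H\to\C^{d''}$ is onto. This proves the equivalence in i),
and gives
\begin{equation}\label{ResolventFormula}
\lambda R(\lambda)=Q+UF_W^{-1}Q_-,\qquad\lambda R(\lambda)K=UF_W^{-1}.
\end{equation}

Define $U_\wedge$ and $F_\wedge$ by \eqref{Blocks} on the model cone. With the norm of $H$ on sections, the
operators $Q,Q_-,K,U$ are uniformly bounded, and $\|U(t)\xi\|\to\|U_\wedge(i\tau)\xi\|$ uniformly for
$\tau\in J$ and $|\xi|=1$. This follows from Proposition \ref{Reference} and Lemma \ref{Lift}. Since
$U_\wedge(i\tau)$ is injective and $J$ is compact, $\|U(t)\xi\|\geq c|\xi|$ for large $s$. Finally, testing on a
fixed nonzero element of $\Dom$ shows that $|\lambda|\|R(\lambda)\|\geq1/2$ for large $\lambda$. Now
\eqref{ResolventFormula} yields i).

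The same argument applies on the model cone, where the uniform bounds follow from homogeneity. Homogeneity
also gives $F_\wedge(t+\sigma)=F_\wedge(t)$ for real $\sigma$. Being holomorphic, $F_\wedge$ is a constant $F_0$.
This proves iii).

By Proposition \ref{Reference} and Lemma \ref{Lift}, $F(t)$ is expandable with leading term $F_0$, and the
coefficients are computed by \eqref{Transport} from the Taylor series. Suppose that the terms of order less than
$n$ have the form asserted in ii). Subtracting them and multiplying by $e^{nt}$, we get a holomorphic function
$$
G(t)=\sum_{j\leq q}c_j(\tau)s^j+O(e^{-s/2}).
$$
As $\sigma\to\infty$, $\sigma^{-q}G(t+\sigma)$ tends locally uniformly to $c_q(\Im t)$. This limit is
holomorphic, hence constant. Subtract $c_qt^q$ and repeat. It follows that $\sum c_j(\tau)s^j$ is a polynomial
in $t$, and ii) is proved by induction. The $F_k$ do not depend on $J$, because such an expansion is unique.
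\end{proof}

If $\dim W+d'\neq d''$, the spectrum is $\C$ by i), and we put $\Delta=0$. Otherwise choose a basis of $W$ and put
$$
\Delta(t)=\det\bigl(F(t)\iota(t)\bigr),\qquad
\Xi(t)=\bigl(\Delta(t),\ \iota(t)\adj(F(t)\iota(t))\bigr).
$$
These functions are holomorphic and bounded in $S_J$, since $\Re z>0$ on $\Sigma$. By Cramer's rule,
\begin{equation}\label{Quotient}
|\lambda|\,\|R(\lambda)\|\asymp|\Xi(t)|/|\Delta(t)|\quad\text{where }\Delta(t)\neq0 .
\end{equation}

\begin{lemma}\label{Multiplicity}
If the spectrum is discrete and $t_0\in S_J$, the algebraic multiplicity of $\lambda_0=e^{mt_0}$ equals the
order of vanishing of $\Delta$ at $t_0$.
\end{lemma}
\begin{proof}
Work with holomorphic germs at $t_0$ modulo $(t-t_0)^n$. By \eqref{Identities1} and \eqref{Identities2},
$U\iota$ maps the germs annihilated by $F\iota$ isomorphically onto the $\tilde\Dom$-valued germs annihilated by
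$P$. The latter are the sums $\sum_{l<n}(\lambda-\lambda_0)^lu_l$ with $Tu_l=0$ and $(A-\lambda_0)u_l=u_{l-1}$,
where $u_{-1}=0$. By \eqref{DomW} all $u_l$ lie in $\Dom$, so these germs form a space of dimension
$\dim\ker(A_{\Dom}-\lambda_0)^n$. For large $n$ the dimension of the former space is the order of vanishing of
$\det(F\iota)$, by the Smith normal form.
\end{proof}

By Theorem \ref{Reduction}, $\Delta$ and $\Xi$ have asymptotic expansions $\sum_\mu e^{-\mu t}p_\mu(t)$ with
polynomials $p_\mu$ and exponents
\begin{equation}\label{Exponents}
\mu=z_1+\dots+z_{\dim W}+n,\qquad z_j\in\Sigma,\quad n\in\N_0 .
\end{equation}

\begin{definition}
The realization $A_{\Dom}$ is of \emph{finite type} in $\Gamma$ if the expansion of $\Delta$ is not zero, and of
\emph{infinite type} otherwise.
\end{definition}

\section{Resolvents}\label{sec-Resolvents}

Put $\delta(\lambda,Z)=\min\{1,\dist(\lambda,Z)/|\lambda|\}$. Let $N_\Lambda(r)$ be the number of eigenvalues of
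$A_{\Dom}$ in $\Lambda$ of modulus at most $r$, counted with algebraic multiplicity. We call a set of directions
\emph{negligible} if it has Hausdorff dimension zero.

\begin{theorem}\label{Main}
Let $(A,T)$ be $c$-elliptic with parameter in the open sector $\Gamma$ of aperture $\alpha$, and let $A_{\Dom}$
be any realization. Below, $\Lambda$ is an arbitrary closed subsector of $\Gamma$.

\smallskip\noindent
I) If $A_{\Dom}$ is of finite type, its spectrum is discrete. There are $\beta\geq0$ and $k\in\Z$, with $k\geq0$
if $\beta=0$, and a finite measure $\nu$ on the directions in $\Gamma$, all independent of $\Lambda$, with the
following properties.
\begin{enumerate}[a)]
\item There are $C,n>0$ and a set $Z$ such that $Z$ and $\Lambda\cap\spec A_{\Dom}$ have at most $C$ points in
each annulus $r\leq|\lambda|\leq2r$, and for large $\lambda\in\Lambda$
$$
C^{-1}\delta(\lambda,Z)^n\leq\frac{\|R(\lambda)\|}{|\lambda|^{\beta-1}\log^k|\lambda|}
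\leq C\,\delta(\lambda,\spec A_{\Dom})^{-n}.
$$
\item $N_\Lambda(r)=\nu(\Lambda)\log r+o(\log r)$ if the edges of $\Lambda$ have $\nu$-measure zero. The support
of $\nu$ consists of the directions in $\Gamma$ in which eigenvalues accumulate at infinity.
\item Outside a negligible set of directions $\theta$ in $\Gamma$,
$\log\|R(re^{i\theta})\|/\log r\to\beta-1$ as $r\to\infty$.
\item If all $z\in\Sigma$ have the same imaginary part, then $\nu=0$, and
$\|R(\lambda)\|\asymp|\lambda|^{\beta-1}\log^k|\lambda|$ for all large $\lambda\in\Lambda$.
\end{enumerate}

\noindent
II) If $A_{\Dom}$ is of infinite type, then $|\lambda|^{-n}\|R(\lambda)\|\to\infty$ as $\lambda\to\infty$ in
$\Lambda$, for every $n$. If the spectrum is not $\C$ and $p>\pi/\alpha$, then the nonzero eigenvalues in
$\Lambda$, repeated according to multiplicity, satisfy $\sum|\lambda_j|^{-p}<\infty$, and
$\log\|R(re^{i\theta})\|=O(r^p)$ outside a negligible set of directions $\theta$ in $\Gamma$.
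\end{theorem}

By a trigonometric polynomial we mean a finite sum $f(t)=\sum_jc_je^{i\mu_jt}$ with distinct real $\mu_j$.
The next lemma adapts classical facts about their zeros (see \cite{JT,Levin}) to small perturbations.

\begin{lemma}\label{Trig}
Let $f\neq0$ be a trigonometric polynomial. There is a locally finite measure $\nu_f$ on $\R$ such that the
following holds whenever $J$ lies in the interior of $J'$, $g$ is holomorphic in $S_{J'}$, and $g-f\to0$ there as
$s\to\infty$.
\begin{enumerate}[i)]
\item The number of zeros of $g$ in $S_J\cap\{\sigma\leq s\leq\sigma+1\}$ is bounded, and for some $c,n>0$ we
have $|g(t)|\geq c\min\{1,\dist(t,g^{-1}(0))\}^n$ in $S_J$.
\item If $\nu_f(\partial J)=0$, then $g$ has $\nu_f(J)\sigma+o(\sigma)$ zeros in $S_J\cap\{s\leq\sigma\}$. If
$J\cap\supp\nu_f=\emptyset$, it has none there for large $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbb T$ be the closure of the group of all $h(\sigma)=(e^{i\mu_j\sigma})_j$, $\sigma\in\R$. For
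$h\in\mathbb T$ put $f_h(t)=\sum c_jh_je^{i\mu_jt}$, so that $f(t+\sigma)=f_{h(\sigma)}(t)$. By Vandermonde's
determinant, the zeros of $f_h$ have order less than the number $n$ of terms. Every sequence of translates
$g(\cdot+\sigma_l)$ with $\sigma_l\to\infty$ has a subsequence converging locally uniformly to some $f_h$.
Hurwitz's theorem now gives the bound on the number of zeros. Moreover, on a small disc about any point $i\tau$,
$\tau\in J$, the members of this subsequence are eventually products of a monic polynomial of degree less than $n$,
whose roots are their zeros in the disc, and a factor that is uniformly bounded away from zero. This excludes
a sequence of points violating the lower bound in i).

Fix $0\leq\eta\in C_c(\R)$ with $\eta(0)>0$ and $\int\eta=1$. For $\varphi\in C_c(\R)$, the function
$$
n_\varphi(h)=\sum_{f_h(t)=0}\eta(\Re t)\varphi(\Im t)
$$
is continuous on $\mathbb T$ by Hurwitz's theorem. Define $\nu_f$ by
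$\int\varphi\,d\nu_f=\int_{\mathbb T}n_\varphi\,dh$, with normalized Haar measure. Let $\varphi$ be supported in
the interior of $J'$, and let $s_j+i\tau_j$ be the zeros of $g$. The subsequence argument gives
$$
\sum_j\eta(s_j-\sigma)\varphi(\tau_j)=n_\varphi(h(\sigma))+o(1).
$$
Integrate in $\sigma$ and use i) and the equidistribution of $h(\sigma)$ in $\mathbb T$. We obtain
$\sigma^{-1}\sum_{s_j\leq\sigma}\varphi(\tau_j)\to\int\varphi\,d\nu_f$, which proves the counting formula. If $J$
misses $\supp\nu_f$, then $n_\varphi=0$ for some $\varphi\geq0$ that is positive on $J$. Hence
$f_h(i\tau)\neq0$ on the compact set $\mathbb T\times J$, and $|f|$ is bounded below on $S_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
I) Collect the largest terms in the expansions of $\Delta$ and $\Xi$:
\begin{equation}\label{Leading}
\Delta(t)=e^{-b_0t}t^{k_0}\bigl(f(t)+O(1/s)\bigr),\qquad
\Xi(t)=e^{-b_1t}t^{k_1}\bigl(G(t)+O(1/s)\bigr).
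\end{equation}
Here $b_0,b_1\in\R$ and $k_0,k_1\in\N_0$, and $f$ and $G$ are nonzero trigonometric polynomials, $G$ being vector
valued. Put $\beta=(b_0-b_1)/m$ and $k=k_1-k_0$. Since $\Delta$ is a component of $\Xi$, we have $\beta\geq0$, and
$k\geq0$ if $\beta=0$. Let $\nu$ be the image of $m^{-1}\nu_f|_I$ under $\tau\mapsto\theta=m\tau$.

Let $g_0=e^{b_0t}t^{-k_0}\Delta$, and let $g_1$ be a component of $e^{b_1t}t^{-k_1}\Xi$ for which the component of
$G$ is not zero. As $g_0\not\equiv0$, the spectrum is discrete. By \eqref{Quotient},
\begin{equation}\label{TwoSided}
c\,|g_1(t)|\leq\frac{\|R(\lambda)\|}{|\lambda|^{\beta-1}\log^k|\lambda|}\leq\frac{C}{|g_0(t)|}.
\end{equation}
Let $Z$ be the image under $t\mapsto e^{mt}$ of the zeros of $g_1$ in a half-strip slightly wider than $S_J$.
Then a) and b) follow from Lemmas \ref{Trig} and \ref{Multiplicity}.

For c), let $s_j+i\tau_j$ be the zeros of $g_0g_1$ in that half-strip. By Lemma \ref{Trig},
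$\sum\exp(-\eps\sqrt{s_j})<\infty$ for all $\eps>0$. So the set of $\tau$ with
$|\tau-\tau_j|\leq\exp(-\sqrt{s_j})$ for infinitely many $j$ is negligible. For all other $\tau\in J$, the lemma
gives $\log|g_0|,\log|g_1|=O(\sqrt s)$ on the line $\Im t=\tau$. Now use \eqref{TwoSided} and exhaust $I$ by
countably many $J$. In the situation of d), all exponents \eqref{Exponents} have the same imaginary part. Then $f$
and $G$ consist of one term each, so $|g_0|\asymp|g_1|\asymp1$.

\smallskip
II) We may assume that $\dim W+d'=d''$. Then $d''\geq1$, since otherwise $\Delta=1$. The matrix $F\iota$ has a
singular value at most $|\Delta|^{1/d''}$, and $|\iota(t)\xi|\geq ce^{-ms}|\xi|$. Hence
$\|F_W^{-1}\|\geq ce^{-ms}|\Delta|^{-1/d''}$. As $\Delta=O(e^{-ns})$ for all $n$, the first assertion follows
from Theorem \ref{Reduction}.

Suppose now that the spectrum is discrete, so that $\Delta\not\equiv0$. Choose $J'\subset I$, with $J$ in its
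interior, so long that $q=\pi/(m|J'|)<p$. Let $t_*$ be the midpoint of the vertical side of $S_{J'}$. The function
$\zeta=\sinh(\pi(t-t_*)/|J'|)$ maps the interior of $S_{J'}$ conformally onto $\{\Re\zeta>0\}$. For $\tau\in J$ and
large $s$ we have $\Re\zeta\asymp|\zeta|\asymp|\lambda|^q$. Since $\Delta$ is bounded, its zeros satisfy the
Blaschke condition
\begin{equation}\label{Blaschke}
\sum_j\frac{\Re\zeta_j}{1+|\zeta_j|^2}<\infty .
\end{equation}
With Lemma \ref{Multiplicity}, this gives $\sum|\lambda_j|^{-q}<\infty$ for the nonzero eigenvalues in $\Lambda$.

Factor $\Delta$ into a Blaschke product and a bounded function without zeros. Applying Harnack's inequality to the
logarithm of the modulus of the latter, we find for $\tau\in J$ that
$$
-\log|\Delta|\leq C|\zeta|+\frac12\sum_j\log\Bigl(1+\frac{4\,\Re\zeta\,\Re\zeta_j}{|\zeta-\zeta_j|^2}\Bigr).
$$
If $|\zeta-\zeta_j|\geq\Re\zeta/2$, then $|\zeta-\zeta_j|^2\geq c(1+|\zeta_j|^2)$, so these terms contribute
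$O(|\zeta|)$ by \eqref{Blaschke}. The other zeros satisfy $\Re\zeta_j\asymp|\zeta_j|\asymp|\zeta|$. They lie in a fixed
angle $|\arg\zeta_j|\leq\pi/2-c$, and there are $O(|\zeta|)$ of them. For the zeros $s_j+i\tau_j$ in that angle,
\eqref{Blaschke} gives $\sum\exp(-\eps s_j^2)<\infty$ for all $\eps>0$. Outside a negligible set of $\tau$ we
therefore have $|\tau-\tau_j|>\exp(-s_j^2)$ for all large $j$, and then each of the remaining terms is $O(s^2)$. Thus
$-\log|\Delta|=O(|\lambda|^q\log^2|\lambda|)$ on the line $\Im t=\tau$. As $\Xi$ is bounded, \eqref{Quotient} completes
the proof.
\end{proof}

\begin{corollary}\label{Rigidity}
Let $(A,T)$ be $c$-elliptic with parameter in $\Gamma$.
\begin{enumerate}[i)]
\item If $\|R(\lambda)\|$ is polynomially bounded along one sequence tending to infinity in a closed subsector,
then $A_{\Dom}$ is of finite type. If $|\lambda|\|R(\lambda)\|$ is bounded along such a sequence, then $\beta=k=0$.
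In particular, this holds for selfadjoint realizations.
\item $\Lambda$ is a sector of minimal growth if and only if $A_{\Dom}$ is of finite type, $\beta=k=0$, and
$\Lambda$ contains no direction of $\supp\nu$.
\item Only finitely many pairs $(\beta,k)$ occur among the realizations of $(A,T)$. In each Grassmannian of
subspaces $W\subset\Sing$, the realizations of infinite type are cut out by linear equations in the Pl\"ucker
coordinates.
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim of i) follows from II). A bound for $|\lambda|\|R(\lambda)\|$ extends by a Neumann series to discs
of fixed relative radius. These contain points where $\delta(\lambda,Z)\geq c$, so a) gives $\beta=k=0$. Assertion
ii) follows from i), a), and b), because minimal growth extends to a slightly larger sector.

The coefficients in the expansions of $\Delta$ and $\Xi$ are alternating multilinear functions of the basis of $W$,
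hence linear functions on $\bigwedge^{\dim W}\Sing$. Order the terms of either expansion by decreasing size
$e^{-bs}s^k$. The subspaces on which all terms larger than a given size vanish form a decreasing chain. This chain
has finitely many jumps, and the size of the leading term is always at one of them. This proves iii).
\end{proof}

We now return to the model operator. Replacing $F(t)$ by $F_0$ defines $\Delta_\wedge$ and $\Xi_\wedge$, and then
$\beta_\wedge,k_\wedge,\nu_\wedge$ as in the proof above. For infinite type we put $\beta=\infty$, and likewise
$\beta_\wedge=\infty$ if $\Delta_\wedge=0$.

\begin{theorem}\label{Comparison}
There are $C$ and $n$ such that, for large $\lambda\in\Lambda$,
\begin{equation}\label{Transfer}
\|R_\wedge(\lambda)\|^{-1}\leq C\bigl(\|R(\lambda)\|^{-1}+|\lambda|^{1-1/m}\log^n|\lambda|\bigr),
\end{equation}
and the same holds with $R$ and $R_\wedge$ interchanged. In particular, if one of the two resolvents is
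$O(|\lambda|^{b-1})$ in $\Lambda$ with $b<1/m$, then $\|R(\lambda)\|\asymp\|R_\wedge(\lambda)\|$ for large
$\lambda\in\Lambda$. If $\min\{\beta,\beta_\wedge\}<1/m$, then $(\beta,k,\nu)=(\beta_\wedge,k_\wedge,\nu_\wedge)$.
\end{theorem}
\begin{proof}
We may assume that $\dim W+d'=d''\geq1$, the other cases being immediate from Theorem \ref{Reduction}. By that
theorem, $(|\lambda|\|R\|)^{-1}$ and $(|\lambda|\|R_\wedge\|)^{-1}$ are comparable to the least singular values of
$F(t)|_{\cV_t}$ and $F_0|_{\cV_t}$. These differ by at most $\|F(t)-F_0\|=O(e^{-s}s^n)$, which proves
\eqref{Transfer} and its counterpart.

Suppose that $\beta<1/m$; the other case is symmetric. Along any sequence with $s\to\infty$ on which $|f|$ is
bounded below, $\|F_W^{-1}\|\,\|F-F_0\|\to0$. Along such sequences, therefore,
$\Delta_\wedge-\Delta=o(|\Delta|)$ and $\Xi_\wedge-\Xi=o(|\Xi|)$. Assume that one of these differences has a leading
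term, with trigonometric polynomial $f_1\neq0$, that is at least as large as the corresponding one in
\eqref{Leading}. Choose $t_0$ where neither $f$ nor $f_1$ vanishes. By almost periodicity there are
$\sigma_l\to\infty$ with $(f,f_1)(t_0+\sigma_l)\to(f,f_1)(t_0)$, a contradiction. So $\Delta_\wedge$ and
$\Xi_\wedge$ also satisfy \eqref{Leading}.
\end{proof}

\section{Examples and optimality}\label{sec-Optimal}

In the first two examples $M=[0,1]$, with conical point $0$ and regular boundary $\{1\}$.

\begin{example}
Every $\beta\in[0,1)$ occurs with every $k\in\N_0$. Let $0<z_1\leq z_2<1$, and let $\mathsf Z$ be a Jordan block
of size $k+1$ with eigenvalue $z_1$ and cyclic vector $w$. In $L^2(dx/x;\C^{k+1}\oplus\C)$ consider
$$
A(u,v)=\bigl(-i(u'-x^{-1}\mathsf Zu),\ i(v'-x^{-1}z_2v)\bigr),\qquad v(1)=0 .
$$
This problem is $c$-elliptic with parameter in the upper half-plane. Impose the condition
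$(x^{-\mathsf Z}u)(0)=(x^{-z_2}v)(0)\,w$. Integrating the equations, one finds that $R(\lambda)$ is the sum of
Volterra operators, which are $O(|\lambda|^{-1})$ by Schur's test, and the operator
$$
(f,g)\mapsto\Bigl(ie^{i\lambda x}x^{\mathsf Z}w\int_0^1e^{i\lambda y}y^{-z_2}g(y)\,dy,\ 0\Bigr).
$$
Hence $\|R(\lambda)\|\asymp|\lambda|^{z_2-z_1-1}\log^k|\lambda|$ in closed subsectors.
\end{example}

\begin{example}
The threshold $1/m$ in Theorem \ref{Comparison} is sharp. In $L^2(dx;\C^2)$ let
$$
Av=(-v_1''-2v_2',\ -v_2''),\qquad v(1)=0,\qquad v_1(0)=0,\quad v_1'(0)=-v_2(0),
$$
and let $\Gamma=\C\setminus[0,\infty)$. If $-\varphi''=\lambda\varphi$, $\varphi(1)=0$, and $\varphi\neq0$, then
$(-x\varphi,\varphi)$ is an eigenfunction. So the spectrum is $\C$. The recursion in \cite{Kr} gives
$\e(c+c'x)=c+(c'-2(c_2,0))x$. The model operator is therefore $-d^2/dx^2$ on the half-line, with $v_1(0)=0$ and
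$v_1'(0)=v_2(0)$. For $\lambda=-\zeta^2$, $\Re\zeta>0$, its resolvent is the Dirichlet resolvent plus
$f\mapsto(0,e^{-\zeta x}\int_0^\infty e^{-\zeta y}f_1(y)\,dy)$. Thus
$\|R_\wedge(\lambda)\|\asymp|\lambda|^{-1/2}=|\lambda|^{1/m-1}$ for large $\lambda$ in closed subsectors.
\end{example}

It remains to show that both bounds in Theorem \ref{Main} II) have the best exponent. We prove more: below
that exponent, the spectrum in $\Gamma$ can be prescribed.

\begin{theorem}\label{Optimal}
Let $\Gamma=\{0<\arg\lambda<\alpha\}$ with $0<\alpha\leq2\pi$, and let $0<p<\pi/\alpha$. Let $(\lambda_j)$ be a
finite or infinite sequence in $\Gamma$ with $\sum|\lambda_j|^{-p}<\infty$. Then there are a second order boundary
problem that is $c$-elliptic with parameter in $\Gamma$, and a realization with discrete spectrum, such that
$\Gamma\cap\spec A_{\Dom}=\{\lambda_j\}$ and $\|R(\lambda)\|\geq\exp(|\lambda|^p)$ for all large $\lambda$ in each
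closed subsector.
\end{theorem}

The characteristic function of our realization will be a prescribed Cauchy transform. Expanding reciprocals of
entire functions in partial fractions in order to control a spectrum is a device used for abstract rank one
perturbations in \cite{BY}. Here the perturbation has to be a differential operator with smooth coefficients.

Fix a noninteger $q\in(p,\pi/\alpha)$. Fix also angles $0=\theta_1<\dots<\theta_{N+1}=2\pi$ with $\theta_2=\alpha$
and $\theta_{l+1}-\theta_l\leq\alpha$. For $d\geq5$ put $\mathbf b=5(1,2^{1/d},\dots,2^{(d-1)/d})$ and
$$
\mathcal M=\{(j+d)^2+\mathbf b\cdot\mathbf k\st j\in\N_0,\ \mathbf k\in\Z^d,\ |\mathbf k|_1\leq j\}.
$$
Note that $(j+d)^2+\mathbf b\cdot\mathbf k>j^2$ here.

\begin{lemma}\label{Dense}
If $d$ is large enough, $\mathcal M$ meets $[\mu-\mu^{-q},\mu]$ for all large $\mu$.
\end{lemma}
\begin{proof}
Let $\eps=2^{1/d}-1$. By induction, $5\eps^n=\mathbf b\cdot\mathbf k_n$ with $\mathbf k_n\in\Z^d$ and
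$|\mathbf k_n|_1\leq3^n$. Choose $j$ with $(j+d)^2\leq\mu<(j+d+1)^2$. Then $y=(\mu-(j+d)^2)/5\leq j/2$ for large $\mu$.
Let $n_1$ be maximal with $3^{n_1+1}\leq\eps j$. The greedy algorithm gives integers $0\leq a_0\leq j/2$ and
$0\leq a_n\leq1/\eps$, $1\leq n\leq n_1$, with $0\leq y-\sum a_n\eps^n<\eps^{n_1}$. The vector
$\mathbf k=\sum a_n\mathbf k_n$ satisfies $|\mathbf k|_1\leq j$. Finally,
$\eps^{n_1}=O(j^{-\log(1/\eps)/\log3})$ and $j\asymp\mu^{1/2}$, so it suffices to take
$\log(1/\eps)>2q\log3$.
\end{proof}

\begin{lemma}\label{Cauchy}
For $l=1,\dots,N$ there are strictly increasing sequences $\mu_{ln}\in\mathcal M$ with $\mu_{ln}\asymp n^{1/q}$, and
rapidly decreasing sequences $c_{ln}\in\C$, such that
$$
g(\lambda)=\sum_{l=1}^Ng_l(\lambda),\qquad g_l(\lambda)=\sum_n\frac{c_{ln}^2}{\mu_{ln}-e^{-i\theta_l}\lambda},
$$
vanishes exactly at the $\lambda_j$, and $|g(\lambda)|\leq\exp(-|\lambda|^q/2)$ for large $\lambda$ in each closed
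subsector of $\Gamma$.
\end{lemma}
\begin{proof}
Define a continuous $2\pi$-periodic function $h\geq1$ by
$$
h(\theta)=\frac{\cos\bigl(q(\theta-\frac12(\theta_l+\theta_{l+1}))\bigr)}{\cos\bigl(\frac q2(\theta_{l+1}-\theta_l)\bigr)},
\qquad\theta_l\leq\theta\leq\theta_{l+1}.
$$
This is possible because $q\alpha<\pi$. The derivative $h'$ has a positive jump at $\theta_l$, which we write as
$2\pi q\sigma_l$. Let $h_0$ be the periodic function equal to $\pi\cos(q(\theta-\pi))/\sin\pi q$ on $[0,2\pi]$. Its
derivative jumps by $2\pi q$ at $0$. Thus $h-\sum_l\sigma_lh_0(\cdot-\theta_l)$ is a periodic solution of
$y''+q^2y=0$, and it vanishes because $q\notin\Z$.

By Lemma \ref{Dense} we can choose $\mu_{ln}\in\mathcal M$, for $n\geq n_0$, with $\mu_{ln}^q=n/\sigma_l+o(1)$. This
sequence has density $\sigma_l$ with respect to $r^q$, and its gaps are comparable to $\mu_{ln}^{1-q}$. By Levin's
theorem on $R$-sets \cite[Chapter II, Theorem 5]{Levin}, the canonical product $\Pi_l$ of such a sequence satisfies
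$$
\log|\Pi_l(re^{i\theta})|=\bigl(\sigma_lh_0(\theta)+o(1)\bigr)r^q
$$
uniformly outside the discs of radius $\eps\mu_{ln}^{1-q}$ about its zeros, for any small fixed $\eps>0$.

Let $\Pi_0$ be the canonical product of the $\lambda_j$; its order is at most $p<q$. Put
$g(\lambda)=\Pi_0(\lambda)/\prod_{l=1}^N\Pi_l(e^{-i\theta_l}\lambda)$. Since $h\geq1$, we have
$|g(\lambda)|\leq\exp(-|\lambda|^q/2)$ for large $\lambda$ outside the rotated discs. For small $\eps$ these discs
are disjoint, and there are arbitrarily large circles about $0$ that miss all of them. Integration around the discs
shows that the residues of $g$ decrease rapidly. Cauchy's formula on the large circles shows that $g$ is the sum of
its principal parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Optimal}]
Let $Y=S^{2d}\subset\C^d\times\R$, with normalized measure $dy$ and nonnegative Laplacian $\Delta_Y$, and let
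$M=[0,\pi/2]\times Y$. We work in $L^2(dx\,dy)=x^{-1/2}L^2_b$. Let $D_1,\dots,D_d$ be the selfadjoint generators of
the rotations of the $d$ complex coordinates. Consider the cone operators
$$
A'=-\partial_x^2+\frac{\Delta_Y}{\sin^2x},\qquad
A''=-\partial_x^2+\frac{\Delta_Y+d(d-1)}{\sin^2x}+\mathbf b\cdot D .
$$
For $|\mathbf k|_1\leq j$ there is a spherical harmonic $\eta\neq0$ of degree $j$ with $D\eta=\mathbf k\eta$: take the
harmonic projection of a monomial of this degree and weight. Since
$(\Delta_Y+d(d-1))\eta=(j+d)(j+d-1)\eta$, the function $\varphi=(\sin x)^{j+d}\eta$ satisfies
$$
A''\varphi=\bigl((j+d)^2+\mathbf b\cdot\mathbf k\bigr)\varphi,\qquad\partial_x\varphi|_{x=\pi/2}=0 .
$$
For each $\mu_{ln}$ choose such an eigenfunction $\varphi_{ln}$, with $\|\eta_{ln}\|=1$. For fixed $l$ the
$\eta_{ln}$ are orthonormal. Put $z_{ln}(x)=\mu_{ln}^{-1/2}\sin(\mu_{ln}^{1/2}(x-\pi/2))$ and
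$$
V_l=2\sum_nc_{ln}\partial_x(\varphi_{ln}z_{ln}),\qquad C_l=\sum_nc_{ln}\overline{\eta_{ln}} .
$$
These functions are smooth on $M$ and $Y$, because the $c_{ln}$ decrease rapidly and the degree of $\eta_{ln}$ is at
most $\mu_{ln}^{1/2}$.

The operator $A$ acts on $(u_l,w_l,v_l)_{l=1}^N$ by
$$
(u_l,w_l,v_l)\mapsto e^{i\theta_l}\bigl(A'u_l,\ A''w_l+V_lu_l,\ A'v_l\bigr).
$$
The boundary conditions at $x=\pi/2$ are
\begin{equation}\label{Robin}
\partial_xu_l=\partial_xw_l=0,\qquad\partial_xv_l=u_l-u_N\ \ (l<N),\qquad\partial_xv_N=\sum_{l=1}^NC_lw_l .
\end{equation}
The principal part is a direct sum of Neumann problems for Laplacians multiplied by $e^{i\theta_l}$, so the problem
is $c$-elliptic with parameter in $\Gamma$. For elements of $\Dom_{\max}$, the mean of $v_l$ over $Y$ lies in
$H^2(0,\pi/2)$. Let $\Dom$ be the subspace on which these means vanish at $x=0$ together with their first derivatives.
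It contains $\Dom_{\min}$.

Let $\lambda\in\Gamma$, and write $\lambda'=e^{-i\theta_l}\lambda\notin[0,\infty)$ in the $l$-th block. After
separation of variables, the singular potentials of $A''$, and those of $A'$ on functions of mean zero, are at least
$2/\sin^2x$, so $x=0$ is in the limit point case. By elliptic regularity, the maximal Neumann realizations of these
two operators are therefore their selfadjoint realizations. These are nonnegative; for $A''$, the lowest
eigenfunction in each mode is the function $\varphi$ above. Hence both are bijective after subtracting $\lambda'$.

The equation $(A_{\Dom}-\lambda)(u,w,v)=f$ can now be solved successively. First, $u_l$ exists and is unique up to a
multiple $a_lu^0_l$ of $u^0_l=\cos(\sqrt{\lambda'}(x-\pi/2))$. Then $w_l$ is determined, and so is the part of $v_l$ with
mean zero. The mean of $v_l$ is determined by its Cauchy data at $0$. What remains are the means of the $N$ conditions
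on the $v_l$ in \eqref{Robin}. They form a linear system for $a\in\C^N$, and $A_{\Dom}-\lambda$ is bijective if and only
if this system has only the zero solution when $f=0$.

To compute it we use a Wronskian identity of a kind familiar from inverse Sturm--Liouville theory (cf.\ \cite{PT}).
Omit the indices, write $u=u_l^0$, and put $\Theta=(u'z-uz')/(\mu-\lambda')$. Then $\Theta'=uz$, and
$$
(A''-\lambda')(\varphi\Theta)=\varphi(u'z-uz')-2(\partial_x\varphi)uz-\varphi(uz)'=-2u\,\partial_x(\varphi z).
$$
At $x=\pi/2$ we have $\partial_x(\varphi\Theta)=0$ and $\varphi\Theta=-\eta/(\mu-\lambda')$. For $f=0$ it follows that
$$
w_l=a_l\sum_nc_{ln}\varphi_{ln}\Theta_{ln},\qquad\int_YC_lw_l\big|_{x=\pi/2}\,dy=-a_lg_l(\lambda).
$$
The system thus reads $a_1=\dots=a_N$ and $a_Ng(\lambda)=0$. So the spectrum in $\Gamma$ is the zero set of $g$. In
particular, the spectrum is not $\C$, and hence it is discrete.

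Finally, take $f=0$ and all $a_l=1$ in this construction. Add $-g(\lambda)\chi(x)$ to $v_N$, where $\chi$ is a fixed
smooth function that vanishes near $0$ and has $\chi'(\pi/2)=1$. The result is an element of $\Dom$ of norm at least
$\|u_1^0\|\geq c$, and $A-\lambda$ maps it to an element of norm $O(|\lambda g(\lambda)|)$. By Lemma \ref{Cauchy},
$\|R(\lambda)\|\geq c|\lambda|^{-1}\exp(|\lambda|^q/2)\geq\exp(|\lambda|^p)$ for large $\lambda$ in closed subsectors.
\end{proof}

\end{document}
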